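\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\smallskip}

\begin{document}
\title{\textbf{The holomorphy conjecture for Euler-homogeneous ideals in arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---} According to the holomorphy conjecture, a local zeta function twisted by a character of order $d$ can have a pole only if $d$ divides the order of an eigenvalue of monodromy. We prove this for all strongly Euler-homogeneous ideals in $n$ variables when $d$ has no prime factor $\le n+2$, and for every $d$ up to a factor depending only on $n$. For locally homogeneous ideals no restriction on $d$ is needed. The results hold for the topological zeta function and for Igusa's zeta function with character, which we define for ideals. The main tool, valid for arbitrary ideals, compares the eigenvalues of monodromy with those on the fixed locus of a symmetry of finite order.}}

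\heading{0. Introduction}

The Igusa and topological zeta functions of a singularity are sums over the strata of a resolution. After twisting by a character of order $d$, only the components with multiplicity divisible by $d$ remain. There may be many such components, and yet their contributions often add up to zero. Denef's holomorphy conjecture \cite[Conjecture 4.4.2]{DenefB} predicts when this happens: the twisted function should have no poles unless $d$ divides the order of an eigenvalue of local monodromy.

Most known cases are in low dimension. Veys treated plane curves \cite{Veys}. Lemahieu and Van Proeyen extended the conjecture to ideals and proved it in two variables \cite{LVP}. In three variables there are results for toric idealistic clusters \cite{LV}, for nondegenerate singularities \cite{CIL} and for L\^e--Yomdin singularities \cite{AGGL}. In arbitrary dimension, Denef and Veys showed that the conjecture passes from $f$ to $f+z^k$ for $k\geq3$ \cite{DV}. Rodrigues and Veys proved it for homogeneous $f$ with $\chi(\PP^{n-1}\setminus\{f=0\})\neq0$ \cite{RV}.

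In this article we treat all strongly Euler-homogeneous ideals, with no condition on the dimension of the ambient space or of the singular locus. This class contains the locally quasi-homogeneous divisors and the divisors of linear Jacobian type. We obtain the conjecture for all $d$ prime to $(n+2)!$, and for every $d$ up to a bounded factor. The proof also explains the cancellation: the twisted cohomology of every contact locus vanishes.

The argument has two parts. By rescaling arcs we reduce this vanishing to the absence of an eigenvalue of order $d$ on the fixed loci of finite symmetries. We then use Smith theory and the integral structure of nearby cycles to bound the eigenvalues on such a fixed locus. The dimension enters through the size of the Jordan blocks of monodromy.

Section 1 contains the definitions and the statement. In Section 2 we prove the theorem on fixed loci and set up the rescaling. Section 3 combines them.

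\heading{1. The holomorphy conjecture}

Let $\I\subset\C[x_1,\ldots,x_n]$ be a nonzero ideal whose zero locus $V(\I)$ contains $0$, and let $F=(f_1,\ldots,f_r)$ be generators. Let $\pi:Bl_\I\,\C^n\to\C^n$ be the blowing-up. We fix a log-principalisation $\psi:\tilde X\to\C^n$ that is an isomorphism outside $V(\I)$, and write $\psi=\pi\circ\beta$. The divisor of $\psi^*\I$ is $\sum_{i\in S}N_iE_i$ and the relative canonical divisor is $\sum_{i\in S}(\nu_i-1)E_i$. For $I\subset S$ put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$.

Verdier \cite{Verdier} attached a monodromy operator to each point $e\in\pi^{-1}(V(\I))$. Its eigenvalues are the \emph{eigenvalues of $\I$}. For a principal ideal they are the usual ones. We need only the following formula of Van Proeyen and Veys \cite{VV}.

\begin{theorem}\label{acampo}
The zeta function of the Verdier monodromy at $e$ is
\[Z_{\I,e}(t)=\prod_{j\in S}(1-t^{N_j})^{\chi(E_j^\circ\cap\beta^{-1}(e))}.\]
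In particular, its zeros and poles are eigenvalues at $e$.
\end{theorem}

Taking $e$ general shows that $1$ is always an eigenvalue. An eigenvalue \emph{near $0$} is one that occurs at points $e$ with $\pi(e)$ arbitrarily close to $0$. The twisted topological zeta function \cite{DL92,LVP} is
\[Z^{(d)}_{top,\I}(s)=\sum_{\substack{I\subset S\\ d\mid N_i\ \forall i\in I}}\chi\bigl(E_I^\circ\cap\psi^{-1}\{0\}\bigr)\prod_{i\in I}\frac1{N_is+\nu_i}.\]

It is pointed out in \cite{LVP} that an Igusa zeta function with character was lacking for ideals. We use the following one. Suppose that $F$ has coefficients in a number field. Let $K$ be a nonarchimedean completion, with valuation ring $R$, uniformiser $\varpi$ and residue field $\F_q$. Let $\kappa$ be a character of $R^\times$. For $a\in R^n$ with $F(a)\equiv0 \bmod\varpi$ and $y\in R^r\setminus\varpi R^r$, put $y\cdot F=\sum y_if_i$, $\|F\|=\max|f_i|$ and
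\[Z_{a,y}(s,\kappa)=\int_{\{x\in a+\varpi R^n\,:\ |y\cdot F(x)|=\|F(x)\|\}}\kappa\bigl(\ac(y\cdot F(x))\bigr)\,\|F(x)\|^s\,|dx|.\]
Here $\ac(z)=z\varpi^{-\ord z}$. For $r=1$ and $y=1$ this is Igusa's zeta function on the residue disc of $a$.

\begin{conjecture}[Holomorphy Conjecture]
Suppose that no eigenvalue of $\I$ near $0$ has order divisible by $d$. Then $Z^{(d)}_{top,\I}$ has no poles.
\end{conjecture}

\noindent We allow eigenvalues near $0$, as is usual for hypersurfaces. The formulation in \cite{LVP} uses only the points of $\pi^{-1}\{0\}$.

\medskip
We call $\I$ \emph{Euler at} $x\in V(\I)$ if there is a formal vector field $\xi$ at $x$ that vanishes at $x$ and acts as the identity on $\I/\m_x\I$. In terms of generators,
\[\xi F=PF\qquad\text{for a matrix $P$ with } P(x)=1 .\]
We call $\I$ (strongly) \emph{Euler-homogeneous} if it is Euler at every point of $V(\I)$. For $\I=(f)$ this is the usual condition $f\in\m_x\cdot(\partial_1f,\ldots,\partial_nf)$, see \cite{Walther}. We call $\I$ \emph{locally homogeneous} if at every point the linear part of $\xi$ can be chosen scalar.

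An ideal is Euler at $x$ if, in some analytic coordinates, its generators are weighted homogeneous of one nonzero degree. Weights of any sign are allowed. Locally quasi-homogeneous divisors with arbitrary multiplicities, such as discriminants of reflection groups, are therefore Euler-homogeneous. So are divisors of linear Jacobian type \cite{Narvaez}. Hyperplane arrangements and generic determinantal and Pfaffian ideals are locally homogeneous. So are ideals generated by forms of one degree that define a smooth projective scheme.

With $\varphi$ denoting Euler's function, put
\[c_k=\lcm\{m\ :\ \varphi(m)\le k+1\},\qquad C_n=c_1c_2\cdots c_n .\]
Every prime factor of $C_n$ is at most $n+2$. We will prove the following.

\begin{theorem}\label{main}
Let $\I\subset\C[x_1,\ldots,x_n]$ be Euler-homogeneous and let $d$ be a positive integer. Assume one of the following.
\begin{enumerate}
\item[(a)] For no eigenvalue $\lambda$ of $\I$ does $d$ divide $C_n\cdot\ord\lambda$.
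\item[(b)] The ideal $\I$ is locally homogeneous and has no eigenvalue of order exactly $d$.
\end{enumerate}
Then $Z^{(d)}_{top,\I}=0$. If $F$ is defined over a number field, then $Z_{a,y}(s,\kappa)=0$ for all $a$, all $y$ and all $\kappa$ of order $d$, except at finitely many places that do not depend on $d$. For $Z^{(d)}_{top,\I}$ and for $a=0$, the hypotheses are needed only near $0$.
\end{theorem}

\noindent Thus the conjecture holds for Euler-homogeneous ideals when $d$ has no prime factor $\le n+2$, and for locally homogeneous ideals for every $d$. For $r=1$ the same is true of Denef's $p$-adic conjecture, since residue discs on which $f$ is a unit contribute constants.

\medskip
\noindent\textbf{Example.} The cusp $f=x_1^2+x_2^3$ has exceptional curves with $(N,\nu)=(2,2)$, $(3,3)$, $(6,5)$, and
\[Z^{(2)}_{top,f}(s)=\frac1{2s+2}-\frac1{6s+5}+\frac1{(2s+2)(6s+5)}=\frac2{6s+5}.\]
The eigenvalues have orders $1$ and $6$, so $-1$ is not among them. It is, however, an eigenvalue of the restriction of $f$ to the fixed line of the symmetry $x_2\mapsto e^{2\pi i/3}x_2$. Such restrictions govern the proof below. They explain why the conjecture asks for divisibility of orders and not equality. \qed

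\heading{2. Preliminary results}

A \emph{germ} $(X,x,F)$ of dimension $n$ consists of a smooth complex variety $X$ of dimension $n$, a point $x$, and a morphism $F:X\to\C^r$ with $F(x)=0$. We freely pass to \'etale neighbourhoods of $x$. A \emph{symmetry} is an automorphism $\sigma$ of $X$ of finite order with $\sigma(x)=x$ and $F\circ\sigma=cF$ for some $c\in\C^*$. Its fixed locus $X^\sigma$ is smooth.

Following an idea used by Musta\c t\u a for Bernstein--Sato polynomials \cite{Mustata}, we consider the function
\[G(x',y)=y\cdot F(x')\qquad\text{on } X\times(\C^r\setminus0).\]
Let $\Lambda(F,x)$ consist of $1$ and the eigenvalues of local monodromy of $G$ at zeros $(x',y)$ with $x'$ arbitrarily close to $x$. If $F$ vanishes near $x$, put $\Lambda(F,x)=\{1\}$.

This is a finite Galois-stable set of roots of unity. It contains all eigenvalues of $G$ over a small classical neighbourhood $U$ of $x$, so $\Lambda(F,x')\subset\Lambda(F,x)$ for zeros $x'\in U$. It is unchanged by analytic isomorphisms, by adding dummy variables, and by multiplying $F$ by an invertible matrix of functions.

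\begin{lemma}\label{verdier}
If $F$ generates $\I\subset\C[x_1,\ldots,x_n]$, then every element of $\Lambda(F,x)$ is an eigenvalue of $\I$ near $x$.
\end{lemma}

\begin{proof}
Locally on $\tilde X$, the vector $F\circ\psi$ is a monomial times a nowhere vanishing vector $\tilde F$. Let $H=\{y\cdot\tilde F=0\}\subset\tilde X\times(\C^r\setminus0)$, with fibres $H_y\subset\tilde X$. The derivative of $y\cdot\tilde F$ with respect to $y$ is nowhere zero. So the total transform $H+\sum N_j\,E_j\times(\C^r\setminus0)$ of $G$ has normal crossings.

By A'Campo's formula \cite{ACampo}, the monodromy zeta function of $G$ at $(x',y)$ is, up to a power of $1-t$,
\[\prod_j(1-t^{N_j})^{\chi(E_j^\circ\cap\psi^{-1}(x')\setminus H_y)}.\]
The set $H_y$ is the preimage under $\beta$ of a hyperplane section of $Bl_\I\,\C^n\subset\C^n\times\PP^{r-1}$. Computing the Euler characteristics along the fibres of $\beta$, we see that this expression is a product of integer powers of functions $Z_{\I,e}$ with $\pi(e)=x'$. Every eigenvalue of $G$ is a zero or pole of its monodromy zeta function at some arbitrarily close point \cite[Lemma 4.6]{Denef93}. Now apply Theorem \ref{acampo}.
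\end{proof}

We write $\Psi_G$ for the nearby cycle functor and $T$ for its monodromy.

\begin{lemma}\label{jordan}
Let $(X,x,F)$ be a germ of dimension $n$ with $F\not\equiv0$, and put
\[\Delta(t)=\prod_{\lambda\in\Lambda(F,x)}(t-\lambda)^{n+1}\in\Z[t].\]
Then $\Delta(T)$ is the zero endomorphism of $\Psi_G\C$ over $U\times(\C^r\setminus0)$.
\end{lemma}

\begin{proof}
Resolve $G$ as in the previous proof. At most $n+1$ components of the total transform pass through any point. The nearby cycles upstairs therefore have cohomology sheaves only in degrees $0,\ldots,n$, and these sheaves are killed by $T^e-1$ for a suitable $e\ge1$. Hence $(T^e-1)^{n+1}=0$ in the derived category. By proper direct image the same holds on $\Psi_G\C$.

So $\Psi_G\C$ is a direct sum of complexes killed by $(T-\lambda)^{n+1}$, with $\lambda^e=1$. Those with $\lambda\notin\Lambda(F,x)$ have zero stalks over $U$.
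\end{proof}

The next theorem needs no homogeneity. That Smith localisation is compatible with nearby cycles was shown by Treumann \cite{Treumann}. We combine it with the absence of torsion in the perverse sheaf of nearby cycles.

\begin{theorem}\label{smith}
Let $\sigma$ be a symmetry of an arbitrary germ $(X,x,F)$ of dimension $n$. For every $\zeta\in\Lambda(F|_{X^\sigma},x)$ there is $\lambda\in\Lambda(F,x)$ such that $\ord\zeta$ divides $C_n\cdot\ord\lambda$.
\end{theorem}

\begin{proof}
We may assume that $F$ does not vanish identically on $X^\sigma$ near $x$. Then $F\circ\sigma=F$. We first suppose that $\Gamma=\langle\sigma\rangle$ has prime order $p$, and prove the statement with $c_n$ in place of $C_n$.

Choose $U$ invariant and let $\rho$ be the quotient map of $U\times(\C^r\setminus0)$ by $\Gamma$. Then
\[\mathcal K=\rho_*\Psi_G\Z\,[n+r-1]\]
is a complex of sheaves of $\Z[\Gamma]$-modules, with the automorphism $T$. The functors $\Psi_G[-1]$ and $\rho_*$ preserve perversity over $\Z$ \cite[\S10.3]{KS}. Hence $\mathcal K$ and all $\mathcal K\otimes^L\Z/k$ are perverse as complexes of abelian sheaves. It follows that multiplication by $k\geq1$ is a monomorphism of $\mathcal K$. So the endomorphism ring of any germ of $\mathcal K$ is torsion-free, and it embeds in that of $\mathcal K\otimes\C$. By Lemma \ref{jordan}, $\Delta(T)=0$ on $\mathcal K$ near each point.

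This remains true over $\Z[\Gamma]$. Indeed, perversity over $\Z[\Gamma]$ is defined by the same stalk and costalk conditions. The forgetful functor on perverse sheaves is exact and kills no nonzero object, so it is faithful.

Let $z$ be a fixed point at which $\zeta$ is an eigenvalue of the restriction of $G$ to the fixed locus. Let $M$ be an invariant Milnor fibre of $G$ at $z$. Then $M^\Gamma$ is the Milnor fibre of the restriction. Up to shift, the stalk of $\mathcal K$ at $\rho(z)$ is the cochain complex of $M$, and $\Delta(T)$ is zero on it in the derived category of $\Z[\Gamma]$-modules. Therefore $\Delta(T)$ kills the equivariant cohomology $H^*_\Gamma(M,\F_p)$. For $i>\dim_{\mathbb R}M$, Smith localisation \cite[Chapter VII]{Bredon} gives isomorphisms
\[H^i_\Gamma(M,\F_p)\cong H^i_\Gamma(M^\Gamma,\F_p)\cong\bigoplus_jH^j(M^\Gamma,\F_p),\]
which commute with $T$. So $\Delta(T)$ kills $H^*(M^\Gamma,\F_p)$, and it is divisible by $p$ on $H^*(M^\Gamma,\Z)/\text{torsion}$. Consequently
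\begin{equation}\label{integer}
\Delta(\zeta)/p\ \text{ is an algebraic integer.}
\end{equation}

Let $v$ be a valuation of $\overline\Q$ with $v(p)=1$. Write $\zeta=\zeta'\zeta_p$, with $\zeta'$ of order prime to $p$ and $\zeta_p$ of $p$-power order. A root of unity $\lambda$ satisfies $v(\zeta-\lambda)>0$ only if $\lambda=\zeta'\eta$ with $\eta$ of $p$-power order. By \eqref{integer}, $\Lambda(F,x)$ contains such a $\lambda$. Choose one for which the order $p^a$ of $\eta$ is maximal. Then
\[1\le v(\Delta(\zeta))\le(n+1)\sum_{\eta^{p^a}=1}v(\zeta_p-\eta)=(n+1)\,v\bigl(\zeta_p^{p^a}-1\bigr).\]
Let $m$ be the order of $\zeta_p^{p^a}$. If $m>1$, the last valuation is $1/\varphi(m)$. So in any case $\varphi(m)\le n+1$, and $m$ divides $c_n$. Since $\ord\zeta$ divides $m\cdot\ord\lambda$, the case of prime order is proved.

In general we use induction on $n$. If $\sigma$ is not the identity near $x$, some power $\sigma_1$ has prime order. Then $X^{\sigma_1}$ has dimension less than $n$, and $\sigma$ acts on it with fixed locus $X^\sigma$. Apply the induction hypothesis to $X^{\sigma_1}$ and the prime case to $\sigma_1$.
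\end{proof}

\noindent The function $x_1\cdots x_n$ has only the eigenvalue $1$. Its restriction to the fixed line of the cyclic permutation has eigenvalues of order $n$. So Theorem \ref{smith} needs a constant divisible by every prime $\le n$.

\medskip
We now turn to arcs. Fix a root of unity $\zeta$ of order $d$, and let $L$ be the rank one local system on $\C^*$ with monodromy $\zeta$. Let $\sigma$ be a symmetry with $\sigma^e=1$. A \emph{$\sigma$-arc} is a point $\gamma\in X(\C[[t^{1/e}]])$ that is sent to $\sigma\circ\gamma$ by the substitution $t^{1/e}\mapsto\exp(2\pi i/e)t^{1/e}$. Its centre $\gamma(0)$ lies in $X^\sigma$. For a subvariety $Y\subset X^\sigma$, $m\in\Q$ and $y\in\C^r\setminus0$, define the contact locus
\[\X_m(\sigma,Y)=\{\sigma\text{-arcs }\gamma\ :\ \gamma(0)\in Y,\ \ F(\gamma)=vt^m+\text{higher terms},\ \ y\cdot v\ne0\},\]
and put $\ac(\gamma)=y\cdot v\in\C^*$.

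These conditions involve finitely many coefficients of $\gamma$. Keeping only a sufficiently large finite set of coefficients gives a variety, and keeping more gives an affine bundle over it. We call the locus \emph{acyclic} if $H^*_c(\,\cdot\,,\ac^*L)$ vanishes on these varieties. We use two standard facts.
\begin{itemize}
\item If $Y'\subset Y$ is closed and the loci over two of $Y'$, $Y$, $Y\setminus Y'$ are acyclic, so is the third.
\item If the locus over each point of $Y$ is acyclic, so is the locus over $Y$.
\end{itemize}
The germ is \emph{acyclic for $\sigma$} if $\X_m(\sigma,x)$ is acyclic for all $m$ and $y$. Note that $\X_m(\sigma,x)$ and $\ac$ depend only on the formal neighbourhood of $x$ with its $\sigma$-action, and on $F$ modulo $\m_x^l$ for any $l>em$. They do not change when $F$ is multiplied by a matrix $B$ with $B(x)=1$.

\medskip
By a \emph{model} we mean the following data. The group $\C^*$ acts on $V=\C^n$ with integer weights $w_1,\ldots,w_n$, and $\sigma_0$ is a diagonal matrix of finite order. The map $u=(u_1,\ldots,u_k):V\to\C^k$ is given by nonconstant monomials invariant under $\C^*$ and $\sigma_0$. We have an \'etale neighbourhood $(D,o)\to(\C^k,0)$, and on $V'=V\times_{\C^k}D$ a map
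\begin{equation}\label{model}
F'(z)=\sum_j\mu_j(z)\,\Phi_j(u(z)),\qquad\Phi_j:D\to\C^r .
\end{equation}
Here the $\mu_j$ are monomials of one weight $N>0$, on which $\sigma_0$ acts by one scalar.

The variety $V'$ is \'etale over $V$, and $\C^*$ and $\sigma_0$ act on it. Let $V_+$ and $V_-$ be the sums of the positive and of the negative weight spaces of $V$. Since $u$ vanishes on them, we identify them with $V_\pm\times\{o\}\subset V'$. They are the attracting and repelling sets of $0\in V'$, and $F'$ vanishes on $V_-$.

The next lemma combines the Jordan decomposition of vector fields, as in \cite{Saito}, with the approximation method of Hauser and M\"uller \cite{HM}.

\begin{lemma}\label{normal}
Let $(X,x,F)$ be Euler at $x$ with $F\not\equiv0$, let $\sigma$ be a symmetry, and let $l\ge2$. There is a model such that:
\begin{enumerate}
\item the germ $(V',0,F')$ is isomorphic to $(X,x,BF)$ for an invertible matrix $B$;
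\item there is an isomorphism of formal neighbourhoods that carries $\sigma$ to $\sigma_0$, and carries $\hat BF$ to $F'$ modulo $\m^l$, for a formal matrix $\hat B$ with $\hat B(x)=1$.
\end{enumerate}
If $\xi$ has scalar linear part, all weights can be taken equal to $1$.
\end{lemma}

\begin{proof}
Let $\xi F=PF$ with $P(x)=1$. Since $\sigma^*F=cF$, we may average $\xi$ and $P$ over $\langle\sigma\rangle$ and assume them invariant. Let $\hat\OO$ be the completed local ring. The operator $\nabla=\xi-(P-1)$ on $\hat\OO^r$ satisfies $\nabla F=F$ and induces zero on $\hat\OO^r/\m\hat\OO^r$.

The pair $(\xi,\nabla)$ is a derivation of the square-zero extension $\hat\OO\oplus\hat\OO^r$. Its semisimple part $(\xi_s,\nabla_s)$, formed modulo each power of $\m$, is again a derivation. It commutes with $\sigma^*$, and $\nabla_sF=F$. Choose formal coordinates $z_i$ that are eigenvectors of both $\xi_s$ and $\sigma^*$, say $\xi_sz_i=\alpha_iz_i$. Lift the standard basis of $\hat\OO^r/\m\hat\OO^r$ to vectors that are killed by $\nabla_s$ and fixed by $\sigma^*$. In this basis $F$ has a coordinate vector $\hat F=\hat BF$ with
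\[\hat B(x)=1,\qquad \xi_s\hat F=\hat F,\qquad\sigma^*\hat F=c\hat F .\]
Every monomial $z^b$ of $\hat F$ satisfies $\sum\alpha_ib_i=1$. Apply a $\Q$-linear projection $\C\to\Q$ and clear denominators. This gives integers $w_i$ and $N>0$ with $\sum w_ib_i=N$. If the $\alpha_i$ are all equal, we can take $w_i=1$. Let $\sigma_0$ be the matrix of $\sigma$ in the coordinates $z$.

The monomials invariant under $\C^*$ and $\sigma_0$ form a monoid with finitely many generators $u_1,\ldots,u_k$. The monomials of weight $N$ on which $\sigma_0$ acts by $c$ form a module over it, with finitely many generators $\mu_j$. So $\hat F$ has the form \eqref{model} with formal series $\hat\Phi_j$.

Take $X$ affine and introduce variables $\mathbf u=(\mathbf u_1,\ldots,\mathbf u_k)$. We have found a formal solution of the polynomial system
\[\mathbf x\in X,\qquad B\,F(\mathbf x)-\sum_j\mu_j(z)\Phi_j=\sum_i(\mathbf u_i-u_i(z))\,Q_i ,\]
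in which the unknowns $\Phi_j$ depend only on $\mathbf u$, while $\mathbf x$, $B$ and $Q_i$ may depend on $(\mathbf u,z)$. By the nested approximation theorem \cite{Popescu}, there is a solution in algebraic power series with the same dependence, congruent to the formal one modulo $(\mathbf u,z)^l$. Substitute $\mathbf u=u(z)$. Then $z\mapsto\mathbf x$ is \'etale at $0$, and $F'=B\,F(\mathbf x)$ has the form \eqref{model} and is congruent to $\hat F$ modulo $\m^l$.
\end{proof}

Given a model and $\theta\in\Q$, let $\sigma_\theta$ be the product of $\sigma_0$ with the action of $\exp(2\pi i\theta)\in\C^*$. It is a symmetry of $(V',0,F')$. Let $W_\theta$ be the component of its fixed locus through $0$, and put $V_\pm^\theta=V_\pm\cap W_\theta$.

\begin{lemma}\label{braden}
If $\zeta\notin\Lambda(F'|_{W_\theta},0)$, then for every $y\neq0$
\[H^*_c\bigl(\{z\in V_+^\theta:\ y\cdot F'(z)\ne0\},\ (y\cdot F')^*L\bigr)=0 .\]
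\end{lemma}

\begin{proof}
We may assume that $F'|_{W_\theta}\not\equiv0$. Consider $G$ on $W_\theta\times(\C^r\setminus0)$, with $\C^*$ acting on the first factor, and let $j$ be the inclusion of $\{G\ne0\}$. By the Wang sequence, $j_!G^*L\to Rj_*G^*L$ is an isomorphism at every point where $\zeta^{\pm1}$ is not an eigenvalue. The largest open set $\Omega$ on which it is an isomorphism is Zariski open and $\C^*$-invariant. It contains $(0,y)$, and hence all of $V_+^\theta\times\{y\}$.

Let $\Omega^\pm$ be the attracting and repelling varieties of $\Omega$, with their maps $g^\pm$ to $\Omega$ and $\pi^\pm$ to the fixed locus. Since $G$ is homogeneous, the sheaf $\mathcal S=j_!G^*L$ is weakly equivariant: its pull-back under the action is $L^{\otimes N}\boxtimes\mathcal S$. For such sheaves, Braden's theorem \cite[Theorem 1]{Braden} gives
\[R\pi^+_!\,(g^+)^*\mathcal S\cong R\pi^-_*\,(g^-)^!\mathcal S .\]
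As $N>0$, the function $G$ vanishes on $\Omega^-$. Since $\mathcal S=Rj_*G^*L$ on $\Omega$, the right-hand side is zero. The stalk of the left-hand side at $(0,y)$ is the cohomology in question.
\end{proof}

We call $\theta$ \emph{critical} if $V_+^\theta$ or $V_-^\theta$ is nonzero. The critical values form a closed discrete subset of $\mathbb R$.

\begin{proposition}\label{scaling}
Suppose that a model satisfies, for every critical $\theta$:
\begin{enumerate}
\item $\zeta\notin\Lambda(F'|_{W_\theta},0)$;
\item for every nonzero $b\in V_+^\theta\cup V_-^\theta$ with $F'(b)=0$, the germ $(V',b,F')$ is acyclic for $\sigma_\theta$.
\end{enumerate}
Then $(V',0,F')$ is acyclic for $\sigma_0$.
\end{proposition}

\begin{proof}
Fix $m$ and $y$, and put $A(\theta)=\X_{m+\theta N}(\sigma_\theta,0)$. We must show that $A(0)$ is acyclic. For $\theta\ll0$ the set $A(\theta)$ is empty. So it suffices to show that acyclicity does not depend on $\theta$.

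Let the entries of $\sigma_0$ be $\exp(2\pi\sqrt{-1}\,a_i)$. Dividing the $i$th coordinate by $t^{\theta w_i}$ identifies $A(\theta)$, compatibly with $\ac$, with the set of tuples $z_i\in t^{a_i}\C((t))$ such that
\[\ord z_i+\theta w_i>0\ \text{ for all } i,\qquad F'(z)=vt^m+\cdots,\qquad y\cdot v\neq0 .\]
Here $F'(z)$ is defined by \eqref{model}, because the entries of $u(z)$ have positive order. The inequalities change only when $\theta$ crosses a critical value.

Let $\theta$ be critical, put $m'=m+\theta N$, and let $\varepsilon>0$ be small and rational. At $\theta+\varepsilon$ the inequalities say that $\ord z_i+\theta w_i$ is $\geq0$ if $w_i>0$, and is $>0$ otherwise. At $\theta-\varepsilon$ the same holds with $w_i<0$ in place of $w_i>0$. Therefore
\[A(\theta\pm\varepsilon)\cong\X_{m'}(\sigma_\theta,V_\pm^\theta).\]
Each of these contains $A(\theta)$ as a closed subset, with complement $\X_{m'}(\sigma_\theta,V^\theta_\pm\setminus0)$. We check that both complements are acyclic.

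If $m'\ne0$, the locus over a point $b$ is empty when $F'(b)\ne0$, and is acyclic by condition 2 when $F'(b)=0$. If $m'=0$, the complement is an affine bundle over $\{b\in V_\pm^\theta: y\cdot F'(b)\ne0\}$. This set is empty for $V_-^\theta$. For $V_+^\theta$ it is acyclic by condition 1 and Lemma \ref{braden}.
\end{proof}

\heading{3. Holomorphy conjecture for Euler-homogeneous ideals}

We first prove the cohomological statement behind Theorem \ref{main}. Recall that $L$ has order $d$.

\begin{theorem}\label{vanishing}
Let $(X,x,F)$ be a germ of dimension $n$ that is Euler-homogeneous near $x$.
\begin{enumerate}
\item[(a)] If $d$ divides $C_n\cdot\ord\lambda$ for no $\lambda\in\Lambda(F,x)$, the germ is acyclic for every symmetry $\sigma$.
\item[(b)] If the germ is locally homogeneous and $\zeta\notin\Lambda(F,x)$, it is acyclic for the identity.
\end{enumerate}
\end{theorem}

\begin{proof}
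If $F\equiv0$ near $x$, all contact loci are empty. This covers $n=0$, and we proceed by induction on $n$.

(a) Fix $\sigma$ and $m$. By Lemma \ref{normal} with $l$ large, $\X_m(\sigma,x)$ is the corresponding contact locus of a model, and this model satisfies the hypotheses of the theorem at $0$. We verify the conditions of Proposition \ref{scaling}. Condition 1 follows from Theorem \ref{smith}.

For condition 2, let $b\in V_\pm^\theta$ be a nonzero zero of $F'$. The $\C^*$-action moves $b$ arbitrarily close to $0$ and multiplies $F'$ by a scalar. So $F'$ is Euler-homogeneous near $b$, and $\Lambda(F',b)\subset\Lambda(F',0)$.

Choose $i$ with $b_i\neq0$. Then $w_i\ne0$, and $\sigma_\theta$ fixes the coordinate $z_i$. The slice $X_1=\{z_i=b_i\}\subset V'$ is smooth of dimension $n-1$ and stable under $\sigma_\theta$. Put $F_1=F'|_{X_1}$. The action map $\C^*\times X_1\to V'$ is $\sigma_\theta$-equivariant and \'etale at $(1,b)$. It pulls $F'$ back to $g^NF_1$, where $g$ is the coordinate on $\C^*$. Hence $\Lambda(F_1,b)=\Lambda(F',b)$.

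The germ $F_1$ is again Euler-homogeneous. Indeed, take an Euler vector field for $F_1$ at a point $(1,z)$ of $\C^*\times X_1$, delete its $\partial/\partial g$-component, and set $g=1$. Since $C_{n-1}$ divides $C_n$, the induction hypothesis shows that $(X_1,b,F_1)$ is acyclic for $\sigma_\theta$. The contact loci of $F'$ at $b$ are the products of those of $F_1$ with the affine space of arcs $g\in1+t\C[[t]]$. This proves condition 2.

(b) Now $\sigma_0=1$ and all weights are $1$. The critical values are the integers, and for these $\sigma_\theta=1$. So condition 1 is the hypothesis itself. The construction above preserves scalar linear parts, so the slices are locally homogeneous. Condition 2 follows by induction as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{verdier} and Theorem \ref{vanishing}, the locus $\X_m(1,x)$ is acyclic for all $m$, all $y$ and all $x\in V(\I)$. If the hypotheses hold only near $0$, this is true for $x=0$.

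We keep the notation $H_y$ from Lemma \ref{verdier}. Near a point of $E_I^\circ\setminus H_y$ we have $y\cdot F\circ\psi=h\prod_{i\in I}t_i^{N_i}$, with $h$ a unit and $t_i$ a local equation of $E_i$. Call $I$ \emph{admissible} if $d\mid N_i$ for all $i\in I$. In that case $h$ is well defined up to $d$th powers, and the sheaves $h^*L$ glue to a rank one local system $L_I$ on $E_I^\circ\setminus H_y$.

\smallskip
\emph{The topological zeta function.} Put $Y_{I,y}=E_I^\circ\cap\psi^{-1}\{0\}\setminus H_y$. For a local system of finite order, write
\[[Y,\mathcal L]=\sum_{i,k}(-1)^i\dim\mathrm{Gr}^W_kH^i_c(Y,\mathcal L)\,q^{k/2},\]
with $q$ a variable. For a set of arcs truncated modulo $t^{l+1}$ we divide this polynomial by $q^{nl}$. We follow the computation of Denef and Loeser \cite[\S2.2]{DL98}.

The arcs of $\X_m(1,0)$ correspond to the arcs of $\tilde X$ centred in $\psi^{-1}\{0\}\setminus H_y$ whose orders $k_i$ along the $E_i$ satisfy $\sum k_iN_i=m$. Fix $(k_i)$, with support $I$. The truncated set upstairs is an affine bundle over a $(\C^*)^I$-bundle over $Y_{I,y}$. On the torus fibres, $\ac$ is a monomial with exponents $N_i$. So the contribution vanishes unless $I$ is admissible. By \cite[Lemma 3.4]{DL99}, this set is a piecewise trivial fibration over its image, with fibres affine spaces of dimension $\sum k_i(\nu_i-1)$. Summing over all $(k_i)$ gives
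\[0=\sum_{m\ge1}[\X_m(1,0),\ac^*L]\,\tau^m=\sum_{I\ \mathrm{admissible}}[Y_{I,y},L_I]\prod_{i\in I}\frac{q-1}{q^{\nu_i}\tau^{-N_i}-1}.\]
Put $\tau=q^{-s}$ and let $q\to1$. We obtain, for every $y$,
\[\sum_{I\ \mathrm{admissible}}\chi(Y_{I,y})\prod_{i\in I}\frac1{N_is+\nu_i}=0 .\]
Now integrate over $[y]\in\PP^{r-1}$ with respect to the Euler characteristic. For each $z\in\tilde X$, the set $\{[y]:z\notin H_y\}$ is an affine space. So $\chi(Y_{I,y})$ integrates to $\chi(E_I^\circ\cap\psi^{-1}\{0\})$, and $Z^{(d)}_{top,\I}=0$.

\smallskip
\emph{Igusa's zeta function.} Exclude the finitely many places where $\psi$ and the factorisation of $F\circ\psi$ have bad reduction, or whose residue characteristic divides some $N_i$. We integrate over the residue discs of $\tilde X$, as in \cite{Denef91}.

A disc whose reduction lies in $H_{\bar y}$ contributes nothing. On any other disc, Hensel's lemma lets us make $h$ constant by modifying one $t_i$. The integral then vanishes unless $I$ is admissible. So we may assume that $d$ divides some $N_i$. This leaves finitely many $d$, and $\kappa$ factors through $\F_q^\times$. With $\tau=q^{-s}$ we get
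\[Z_{a,y}(s,\kappa)=q^{-n}\sum_{I\ \mathrm{admissible}}\Bigl(\sum_z\kappa(h(z))\Bigr)\prod_{i\in I}\frac{q-1}{q^{\nu_i}\tau^{-N_i}-1},\]
where $z$ runs over the $\F_q$-points of $E_I^\circ\cap\psi^{-1}(\bar a)\setminus H_{\bar y}$. Over the common denominator $\prod_{i\in S}(1-q^{-\nu_i}\tau^{N_i})$, the numerator has degree at most $m_0=\sum_{i\in S}N_i$. It therefore suffices to show that the coefficient of $\tau^m$ in $Z_{a,y}$ vanishes for $m\le m_0$.

The same computation over $\F_q((t))$ gives the same rational function. So this coefficient is a power of $q$ times the sum of $\kappa(\ac\gamma)$ over the $\F_q$-points of the truncated locus $\X_m(1,\bar a)$, formed with $\bar y$.

For each of the finitely many pairs $(d,m)$, these loci form a family of finite type over the scheme of pairs $(x,y)$. Consider the direct images with compact support of the $\ell$-adic Kummer sheaves of order $d$ in this family. They are constructible, and they vanish at all complex points. Hence they vanish in all but finitely many residue characteristics. The Grothendieck trace formula shows that the sums are zero. For $a=0$ we use the family over $x=0$ only.
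\end{proof}

Theorem \ref{main} does not settle the conjecture in general. It says nothing at points where the ideal is not Euler, so it does not contain the two-variable theorem of \cite{LVP}. We have also not decided whether the factor $C_n$, which cannot be removed from Theorem \ref{smith}, is needed in Theorem \ref{main}(a).

\end{document}
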